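# Semiinfinite measures as functions of waves

Claude

*Autonomous unpublished manuscript*

**(0.1)** This note gives a short proof of the main result of M. Kapranov's paper [Kap]: the construction of measures and of the Fourier transform on a locally linearly compact real vector space $V$, such as $\mathbb R((t))$. It brings together two constructions.

**(a)** In [Kap], a measure on $V$ is a compatible family of twisted Schwartz measures on the finite-dimensional subquotients $U/U_1$. Here $U_1\subset U$ are open linearly compact subspaces, which we call *lattices*.

**(b)** A Schwartz function on a finite-dimensional space is determined by its integrals, against characters, over the cosets of any one subspace.

We apply (b) to all lattices at once. A measure on $V$ then becomes an ordinary function on a set. The transition maps of (a) become restrictions to subsets, and the Fourier transform becomes a substitution in the argument.

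**(0.2)** The result is spread over (2.3)–(2.7) of [Kap], and we collect it in one statement. All terms are defined in §§1–2.

**(0.2.1) Theorem.** *Let $V$ be a locally linearly compact real vector space and $h$ a Haar theory on $V$.*

*(a) The spaces $M(U/U_1)\otimes h(U)^*$ form a projective system, and its limit $M_h(V)$ maps onto each of them. A central extension $\widetilde{GL}_h(V)$ of $GL(V)$ by $\mathbb R^*$ acts on $M_h(V)$ and on the space of distributions $D_h(V)$. The pairing between these two spaces is invariant and nondegenerate.*

*(b) The Fourier transforms on the spaces $U/U_1$ define an isomorphism*
$$\mathcal F_V: M_h(V)\otimes\mathbb C\longrightarrow M_{h^\vee}(V^\vee)\otimes\mathbb C,$$
*and $\mathcal F_{V^\vee}\mathcal F_V$ is the action of $-1\in GL(V)$.*

*(c) The Heisenberg algebra $H(V)$ acts on $M_h(V)$ on the right and on $D_h(V)$ on the left. For every lattice $L$, a nonzero vector of $h(L)$ determines an embedding of the vacuum module $N_L$ into $D_h(V)$.*

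*(d) A positive definite quadratic form $q$ on $V$, together with a nonzero vector in one of the lines $h(L)$, determines a Gaussian measure $\gamma_q$ and a space of almost Gaussian measures $AG(V,q)\subset M_h(V)$. Both are invariant under $O(V,q)$. We have $\mathcal F_V\gamma_q=\gamma_{q^{-1}}$, and $\mathcal F_V$ maps $AG(V,q)\otimes\mathbb C$ onto $AG(V^\vee,q^{-1})\otimes\mathbb C$.*

We make no countability assumption on $V$. In §3 we also construct the super version and the semiinfinite de Rham complex. The differential of [Kap, (4.3)] on measures on a complex is not treated.

**(0.3)** The argument of [Kap] uses two kinds of transition maps, direct and inverse images. These must be shown to commute with each other by base change, first for measures and again for quadratic forms. The Fourier transform, the Heisenberg operators, the Gaussians and the almost Gaussians must then be checked against each kind. Most of these checks are left to the reader there.

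Here they are replaced by one statement, Lemma 2.1.5, whose proof consists of Fubini's theorem and Fourier inversion. We need no base change, no iterated limit and no Wick theorem. The same lemma gives the surjectivity in (a). This yields the nondegeneracy in (a) and the injectivity in (c), which are stated in [Kap] without proof.

**(0.4)** Osipov and Parshin [OP1-2] developed the method of double limits for much more general filtered groups. According to their account, Kazhdan [Kaz] treats fields such as $\mathbb Q_p((t))$ first in coordinates and then by means of a gerbe.

The closest earlier work is that of Chen and Zhu [CZ, §3]. Following a remark of Garland, they identify Kapranov's space for $F^n((t))$, $F$ a local field, with Zhu's model [Z] of the Weil representation, by a partial Fourier transform along the standard lattice. For $\mathbb R^n((t))$ this is our Proposition 2.2.2, and that description is theirs. In [CZ] the double limit and the group action are set up first, and the isomorphism is then used to compare two representations.

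The transform (2.1.3) is of Weil–Zak type [W] [Za]. The idea of using all polarizations simultaneously is familiar from [LV] [GH]. Our contribution is to let the lattice vary, so that the transform involves no choices, and to make it the proof of the theorem.

## § 1. Lattices and Haar theories

**(1.1) Definitions.** We use the following standard facts [L]. The lattices of $V$ cover $V$, form a base of neighborhoods of $0$, and are closed under finite sums and intersections. If $U_1\subset U$ are lattices, then $\dim U/U_1<\infty$. The continuous dual $V^\vee$ is locally linearly compact, and $V^{\vee\vee}=V$. The map $U\mapsto U^\perp$ is an order-reversing bijection between the lattices of $V$ and of $V^\vee$, and $U_1^\perp/U^\perp=(U/U_1)^*$.

A *window* is a pair of lattices $w=(U_1\subset U)$. We always write $W=U/U_1$, and we use primes for a second window $w'$. Put $w\le w'$ if $U_1'\subset U_1\subset U\subset U'$. The windows form a directed set. The dual window is $w^\vee=(U^\perp\subset U_1^\perp)$. We say that $w$ *contains* a lattice $L$ if $U_1\subset L\subset U$.

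Let $A$ be a linear complement to a lattice $L$. The projection onto $L$ along $A$ is continuous because $L$ is open. Hence $B=A^\perp$ is a complement to $L^\perp$ in $V^\vee$. For $w$ containing $L$, put $A_w=A\cap U$ and $B_w=B\cap U_1^\perp$. Then
$$W=A_w\oplus L/U_1,\qquad B_w=(L/U_1)^*.$$
Every finite-dimensional subspace of $A\times B$ lies in some $A_w\times B_w$.

**(1.2) Fourier analysis.** For a finite-dimensional $W$, let $S(W)$ be the real Schwartz space and $\mu(W)$ the line of real multiples of a Lebesgue measure. Put $M(W)=S(W)\otimes\mu(W)$. A subscript $\mathbb C$ denotes complexification.

Given $0\ne dx\in\mu(W)$, the Fourier transform and its inverse are
$$\hat\varphi(\xi)=\int\varphi(x)e^{i\xi(x)}dx,\qquad \varphi(x)=\int\hat\varphi(\xi)e^{-i\xi(x)}d\xi .$$
The second formula defines the *dual measure* $d\xi$. In coordinates, the dual of $c\,dx_1\cdots dx_n$ is $c^{-1}(2\pi)^{-n}d\xi_1\cdots d\xi_n$. So duality of measures is symmetric, and it is multiplicative in short exact sequences.

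For a positive definite form $q$ on $W$, let $\mathrm{vol}_q$ be $(2\pi)^{-\dim W/2}$ times the Euclidean volume. Its dual measure is $\mathrm{vol}_{q^{-1}}$. We use the following classical facts [H, Ch. VII].

* Restriction to a subspace and integration over its cosets are continuous maps of Schwartz spaces.
* The Fourier transform, in all or in some of the variables, is an isomorphism of complex Schwartz spaces.
* With respect to $\mathrm{vol}_q$, it takes $e^{-q/2}$ to $e^{-q^{-1}/2}$. Consequently it maps the polynomial multiples of the first function onto those of the second.

**(1.3) Haar theories.** A *Haar theory* $h$ consists of real lines $h(U)$, one for each lattice, and isomorphisms $h(U_1)\otimes\mu(U/U_1)\to h(U)$ which are associative for nested triples. Thus nonzero vectors $\nu_1\in h(U_1)$ and $\nu\in h(U)$ have a quotient $\nu/\nu_1\in\mu(U/U_1)$, and quotients multiply in towers. For example, one may fix $L$ and put $h(U)=\mu(U/U_1)\otimes\mu(L/U_1)^*$, for any lattice $U_1\subset U\cap L$.

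The *dual theory* is $h^\vee(U^\perp)=h(U)$, where $\nu_1/\nu$ is defined to be the measure on $U_1^\perp/U^\perp$ dual to $\nu/\nu_1$. We have $h^{\vee\vee}=h$.

For two theories $h,h'$, the lines $\mathrm{Hom}(h(U),h'(U))$ are identified with one another along inclusions of lattices, transitively. Since the lattices form a directed set, we obtain:

**(1.3.1)** *Every isomorphism $h(L)\to h'(L)$ extends uniquely to an isomorphism $h\to h'$.*

Let $GL(V)$ be the group of topological automorphisms of $V$. Let $\widetilde{GL}_h(V)$ be the group of pairs $(g,\phi)$, where $g\in GL(V)$ and $\phi$ is a family of isomorphisms $h(U)\to h(gU)$ with $\phi\nu/\phi\nu_1=g_*(\nu/\nu_1)$. By (1.3.1), it is a central extension of $GL(V)$ by $\mathbb R^*$. The element $-1$ fixes all lattices and all Haar measures, and we lift it to $(-1,\mathrm{id})$.

**(1.3.2) Remark.** In [Kap, (1.4.5)] the dual theory is written with the dual line. The definition above is the one for which (2.1.2) below makes sense. Our dual measures and the volumes $\mathrm{vol}_q$ also absorb the powers of $2\pi$ omitted in [Kap, (2.6.2), (2.7.3)].

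## § 2. Measures as functions of waves

**(2.1) The finite-dimensional case.** For a window $w$ put
$$M_w=M(W)\otimes h(U)^*=S(W)\otimes h(U_1)^*.$$
An element of $M_w$ is a function $m(x,\nu_1)$ which is Schwartz in $x\in W$ and linear in $\nu_1\in h(U_1)$. For $w\le w'$, define $r:M_{w'}\to M_w$ by
$$(rm)(x,\nu_1)=\int_{U_1/U_1'}m(x+y,\nu_1')\;d(\nu_1/\nu_1')(y),\qquad x\in U. \tag{2.1.1}$$
This is Kapranov's direct image when $U=U'$, and his inverse image when $U_1=U_1'$. In general it is the composite of one of each. The Fourier transform $\mathcal F_w:M_{w,\mathbb C}\to M_{w^\vee,\mathbb C}$ is
$$(\mathcal F_wm)(\xi,\nu)=\int_W m(x,\nu_1)\,e^{i\xi(x)}\;d(\nu/\nu_1)(x),\qquad \nu\in h(U)=h^\vee(U^\perp). \tag{2.1.2}$$

A *wave* is a quadruple $\tau=(L,\lambda,x,\xi)$, where $L$ is a lattice, $0\neq\lambda\in h(L)$, $x\in V$ and $\xi\in V^\vee$. Let $T$ be the set of all waves. Let $T_w$ be the subset where $w$ contains $L$, $x\in U$ and $\xi\in U_1^\perp$. The sets $T_w$ increase with $w$, and their union is $T$. To $m\in M_{w,\mathbb C}$ we attach the function on $T_w$ given by
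$$Zm(L,\lambda,x,\xi)=\int_{L/U_1}m(x+l,\nu_1)\,e^{i\xi(l+x/2)}\;d(\lambda/\nu_1)(l). \tag{2.1.3}$$
None of these three integrals depends on the auxiliary nonzero vector ($\nu_1'$ or $\nu_1$). Finally, put
$$\sigma(L,\lambda,x,\xi)=(L^\perp,\lambda,\xi,-x). \tag{2.1.4}$$
This is a bijection from the waves of $(V,h)$ to those of $(V^\vee,h^\vee)$, and it takes $T_w$ onto $T_{w^\vee}$.

**(2.1.5) Lemma.** *(a) Let $w$ contain $L$. Choose $0\ne\lambda\in h(L)$ and a complement $A$ to $L$. Then the map*
$$M_{w,\mathbb C}\to S_{\mathbb C}(A_w\times B_w),\qquad m\mapsto\big((a,b)\mapsto Zm(L,\lambda,a,b)\big)$$
*is an isomorphism. In particular, $Z$ is injective.*

*(b) For $w\le w'$ and $m\in M_{w',\mathbb C}$, we have $Z(rm)=Zm|_{T_w}$.*

*(c) For $m\in M_{w,\mathbb C}$, we have $Z(\mathcal F_wm)\circ\sigma=Zm$.*

*Proof:* (a) Since $b(a)=0$, this map is the Fourier transform in the second variable of $W=A_w\oplus L/U_1$.

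(b) Substitute (2.1.1) into (2.1.3). The functional $\xi$ vanishes on $U_1$, so by Fubini the two integrals combine into one integral over $L/U_1'$ with respect to $\lambda/\nu_1'$.

(c) Fix $(L,\lambda,x,\xi)\in T_w$, and consider the Schwartz function on $U/L$ given by
$$\psi(y)=\int_{L/U_1}m(y+l,\nu_1)\,e^{i\xi(y+l)}\;d(\lambda/\nu_1)(l).$$
By Fubini, its Fourier transform with respect to $\nu/\lambda$ is $\eta\mapsto(\mathcal F_wm)(\xi+\eta,\nu)$. Hence, by inversion,
$$\psi(x)=\int_{L^\perp/U^\perp}(\mathcal F_wm)(\xi+\eta,\nu)\,e^{-i\eta(x)}\;d(\lambda/\nu)(\eta).$$
Multiply both sides by $e^{-i\xi(x)/2}$. The left side becomes $Zm(L,\lambda,x,\xi)$, and the right side becomes $Z(\mathcal F_wm)(L^\perp,\lambda,\xi,-x)$. Q.E.D.

**(2.2) The locally linearly compact case.** From now on we use $Z$ to regard $M_w$ and $M_{w,\mathbb C}$ as spaces of functions on $T_w$. By the lemma, $r$ is restriction of functions. So the $M_w$ form a projective system, and its limit is
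$$M_h(V)=\{F:T\to\mathbb C\ :\ F|_{T_w}\in M_w\text{ for all }w\}. \tag{2.2.1}$$
The same holds after complexification. It suffices to impose the condition for a cofinal set of windows. An element of (2.2.1) is a family $(m_w)$ compatible with all direct and inverse images, so this is the double limit of [Kap, (2.3.1)].

The space $D_h(V)$ is by definition the inductive limit of the continuous duals of the $M_w$.

**(2.2.2) Proposition.** *Fix $L,\lambda,A$. The map $F\mapsto F(L,\lambda,\cdot,\cdot)|_{A\times B}$ identifies $M_h(V)_{\mathbb C}$ with the space of functions on $A\times B$ which are Schwartz on every finite-dimensional subspace.*

*Proof:* The windows containing $L$ are cofinal. Apply Lemma 2.1.5(a),(b) to them. Q.E.D.

*Proof of Theorem 0.2.1(a):* Given $w$, choose $L$ contained in it, and choose $\lambda$ and $A$. Write $A\times B=(A_w\times B_w)\oplus C$, and take a positive definite form $p$ on $C$, for instance the sum of squares in some basis. A Schwartz function $\varphi$ on $A_w\times B_w$ extends to the function $\varphi\otimes e^{-p}$, which is Schwartz on every finite-dimensional subspace. Thus $M_h(V)_{\mathbb C}\to M_{w,\mathbb C}$ is onto. Taking real parts of families $(m_w)$, we see that $M_h(V)\to M_w$ is onto as well.

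It follows that a nonzero element of $D_h(V)$ is a nonzero functional on $M_h(V)$. Conversely, a nonzero measure has a nonzero value at some wave, and the real and imaginary parts of that evaluation lie in $D_h(V)$. So the pairing is nondegenerate.

The group $\widetilde{GL}_h(V)$ acts on $T$ by
$$(g,\phi)(L,\lambda,x,\xi)=(gL,\phi\lambda,gx,\xi g^{-1}).$$
A change of variables in (2.1.3) shows that the induced action on functions restricts to the natural isomorphisms $M_w\to M_{gw}$. So the group acts on (2.2.1), and it acts on $D_h(V)$ contragrediently. Q.E.D.

*Proof of Theorem 0.2.1(b):* Put $\mathcal F_VF=F\circ\sigma^{-1}$. By Lemma 2.1.5(c), this is $\mathcal F_w$ on every window, so it takes values in $M_{h^\vee}(V^\vee)_{\mathbb C}$. Since
$$\sigma^2(L,\lambda,x,\xi)=(L,\lambda,-x,-\xi),$$
the composite $\mathcal F_{V^\vee}\mathcal F_V$ is the action of $-1$. The same holds in the other order, so $\mathcal F_V$ is bijective. Q.E.D.

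**(2.3) The Heisenberg action.** The algebra $H(V)$ has generators $X_v$ and $X_f$, linear in $v\in V$ and $f\in V^\vee$. The relations are $[X_f,X_v]=f(v)$ and $[X_v,X_{v'}]=[X_f,X_{f'}]=0$. The *vacuum module* $N_L$ is the quotient of $H(V)$ by the left ideal generated by the $X_v$ with $v\in L$ and the $X_f$ with $f\in L^\perp$.

*Proof of Theorem 0.2.1(c):* For $F\in M_h(V)$ put
$$F X_v=\big(\partial_v-\tfrac i2\xi(v)\big)F,\qquad F X_f=\big(\tfrac12 f(x)-i\partial_f\big)F, \tag{2.3.1}$$
where $\partial_v$ differentiates in $x$ and $\partial_f$ differentiates in $\xi$. The windows with $v\in U$ and $f\in U_1^\perp$ are cofinal. On them, differentiating (2.1.3) shows that the operators (2.3.1) are $m\mapsto\partial_vm$ and $m\mapsto fm$. Hence they preserve (2.2.1). They define a right action because $\partial_v(fm)-f\partial_vm=f(v)m$. They are continuous on each such $M_w$, so their transposes define a left action on $D_h(V)$.

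Let $\delta\in D_h(V)$ be evaluation at $(L,\lambda,0,0)$. It factors through the window $(L\subset L)$, for which $W=0$. On that window the operators $\partial_v$, $v\in L$, and $f$, $f\in L^\perp$, are zero. So they kill $\delta$, and we get a homomorphism $N_L\to D_h(V)$ sending $1$ to $\delta$.

Choose a complement $A$ to $L$, and bases of $A$ and $B$. The module $N_L$ is spanned by the monomials in the commuting elements $X_a,X_b$, where $a,b$ run over these bases. On $A\times B$, formulas (2.3.1) reduce to $X_a=\partial_a$ and $X_b=-i\partial_b$. So distinct monomials go to nonzero multiples of distinct Taylor coefficients at $0\in A\times B$. These functionals are linearly independent, because every Schwartz function on every $A_w\times B_w$ extends to an element of $M_h(V)_{\mathbb C}$. Q.E.D.

**(2.4) Gaussian measures.** The *direct image* of a positive definite form under a surjection of finite-dimensional spaces is obtained by inverting the form, restricting to the dual of the target, and inverting again.

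As in [Kap, (2.5.4)], a *positive definite quadratic form* $q$ on $V$ is a family of positive definite forms $q_w$ on the spaces $W$ with the following property. For $w\le w'$, the form $q_w$ is the direct image of the restriction of $q_{w'}$ to $U/U_1'$. The group $O(V,q)$ is the stabilizer of this family in $GL(V)$.

*Proof of Theorem 0.2.1(d):* Let $w\le w'$, and let $w$ contain $L$. Choose the complement $A$ so that $A_{w'}$ is orthogonal to $L/U_1'$ in $W'$. Then $q_{w'}=p\oplus s^{-1}$, for positive definite forms $p$ on $A_{w'}$ and $s$ on $B_{w'}$. The compatibility of $q_w$ with $q_{w'}$ now reads
$$q_w=p|_{A_w}\oplus(s|_{B_w})^{-1}\quad\text{on}\quad W=A_w\oplus B_w^*. \tag{2.4.1}$$

Inverting (2.4.1) gives the same formula for the decomposition $V^\vee=B\oplus L^\perp$, with $p$ and $s$ exchanged. So the forms $q_w^{-1}$ make up a positive definite form $q^{-1}$ on $V^\vee$.

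Applied to the windows $(U_1'\subset L)$ and $(L\subset U')$, formula (2.4.1) shows that the volumes $\mathrm{vol}_{q_w}$ multiply in towers. They therefore define a Haar theory all of whose lines are $\mathbb R$. By (1.3.1), the given vector extends uniquely to a family of nonzero vectors $\nu_U\in h(U)$ with $\nu_U/\nu_{U_1}=\mathrm{vol}_{q_w}$. By (1.2), the same family serves for $q^{-1}$ and $h^\vee$.

Define $\gamma_w\in M_w$ by $\gamma_w(x,\nu_{U_1})=e^{-q_w(x)/2}$, and let $AG_w$ be the space of its real polynomial multiples. Take $\lambda=\nu_L$ in Lemma 2.1.5(a). By (2.4.1) and (1.2), $\gamma_w$ corresponds to the function
$$e^{-(p(a)+s(b))/2}\quad\text{on}\quad A_w\times B_w,$$
and $AG_{w,\mathbb C}$ corresponds to the space of its complex polynomial multiples. The same formula describes $\gamma_{w'}$ and $AG_{w',\mathbb C}$. Since $r$ is restriction, and is real, we get $r\gamma_{w'}=\gamma_w$ and $r(AG_{w'})=AG_w$. This defines
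$$\gamma_q=(\gamma_w),\qquad AG(V,q)=\varprojlim AG_w .$$

By (1.2), $\mathcal F_w$ takes $\gamma_w$ to $\gamma_{w^\vee}$ and maps $AG_{w,\mathbb C}$ isomorphically onto $AG_{w^\vee,\mathbb C}$. This gives the assertions about $\mathcal F_V$.

Finally, the rule $\phi(\nu_U)=\nu_{gU}$ lifts $O(V,q)$ to a subgroup of $\widetilde{GL}_h(V)$. The lift of $g$ takes $\gamma_w$ to $\gamma_{gw}$ and $AG_w$ to $AG_{gw}$. Q.E.D.

**(2.4.2) Remark.** In [Kap], $q^{-1}$ is defined through Proposition 2.5.5 there, which identifies families $(q_w)$ with positive definite isomorphisms $\beta:V\to V^\vee$. We avoid this because such a $\beta$ exists only when $\dim V<\infty$. Indeed, the form $\beta$ vanishes on the lattice $U\cap\beta^{-1}(U^\perp)$. So this lattice is zero and $V$ is discrete. Then $V\simeq V^\vee$ is also linearly compact, hence finite-dimensional.

## § 3. Superspaces and differential forms

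**(3.1) The odd case.** A *determinantal theory* $\Delta$ is defined as in (1.3), with $\det W$ in place of $\mu(W)$. When $V$ is regarded as purely odd, the role of $M_w$ is played by
$$E_w=\Lambda(W^*)\otimes\Delta(U_1)^*.$$
Its elements are bilinear functions $e(\delta_1;y)$ of $\delta_1\in\Delta(U_1)$ and $y\in\Lambda W$. Berezin integration followed by restriction is the map
$$(re)(\delta_1'\kappa;\,y)=e(\delta_1';\,\kappa\wedge y),\qquad \kappa\in\det(U_1/U_1').$$

Waves are now replaced by *monomials* $(L,\delta,v_1,\dots,v_k)$, with $\delta\in\Delta(L)$ and $v_j\in V$. A monomial belongs to $w$ if $w$ contains $L$ and all $v_j$ lie in $U$. For such a monomial, write $\delta=\delta_1\kappa$ with $\kappa\in\det(L/U_1)$, and put
$$Ze(L,\delta,v_1,\dots,v_k)=e(\delta_1;\,\kappa\wedge v_1\wedge\dots\wedge v_k).$$
Taking $L=U_1$ shows that $Z$ is injective. Associativity of $\wedge$ shows that $Z$ turns $r$ into restriction. So the $E_w$ form a projective system. The inductive limit of the dual spaces $\Delta(U_1)\otimes\Lambda W$ is the semiinfinite wedge space.

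For a superspace $V^{\bar0}\oplus V^{\bar1}$, a window is a pair of windows $(w_0,w_1)$. By the argument for (1.3.1), every Haar theory on it is isomorphic to a product $h\otimes\Delta$. The system of [Kap, (4.2)] is then the tensor product $M_{w_0}\otimes E_{w_1}$ of the two projective systems constructed above.

**(3.2) The de Rham complex.** An *orientation theory* $O$ is defined as in (1.3), with $\{\pm1\}$-torsors in place of lines and the torsor of orientations $\mathrm{OR}(W)$ in place of $\mu(W)$. A subscript $\mathbb R$ denotes the line associated with a torsor.

Since $\det W=\mu(W)^*\otimes\mathrm{OR}(W)_{\mathbb R}$, the rule $\Delta=h^*\otimes O_{\mathbb R}$ is a determinantal theory. With this $\Delta$,
$$M_w\otimes E_w=\Omega^\bullet(W)\otimes O(U_1)_{\mathbb R},$$
where $\Omega^\bullet(W)$ is the space of forms with Schwartz coefficients. The map $r\otimes r$ is integration of forms along $U_1/U_1'$ followed by restriction. Neither the space nor the map depends on $h$.

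For dual bases $u_j$ of $W$ and $u^j$ of $W^*$, put $d\omega=\sum_j\partial_{u_j}\omega\wedge u^j$. On $k$-forms this is $(-1)^k$ times the usual differential.

**(3.2.1) Proposition.** *The maps $r\otimes r$ commute with $d$. For a fixed lattice $L$ and windows containing it, they preserve the degree $k-\dim L/U_1$ of a $k$-form.*

*Proof:* Choose a basis of $W'$ adapted to the flag $U_1/U_1'\subset U/U_1'\subset W'$. The terms of $d\omega$ with $u_j\in U_1/U_1'$ integrate to zero. The terms with $u_j\notin U/U_1'$ restrict to zero, since $u^j$ vanishes on $U$. For the remaining $j$, both $\partial_{u_j}$ and right multiplication by $u^j$ commute with $r\otimes r$, and these terms make up the differential on $W$. Integration lowers $k$ by $\dim U_1/U_1'$, which gives the second claim. Q.E.D.

The limit, taken degree by degree, is the semiinfinite de Rham complex $\Omega_O^\bullet(V)$. Changing $L$ shifts its grading by a constant. The automorphisms of the pair $(V,O)$ act on it, and by the argument for (1.3.1) they form a central extension of $GL(V)$ by $\{\pm1\}$.

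If $V$ is complex, put $O(U)=\mathrm{OR}(U/U_0)$ for any complex lattice $U_0\subset U$. This does not depend on $U_0$, because finite-dimensional complex spaces are canonically oriented. Complex linear automorphisms preserve this theory, so the extension splits over them.
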